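\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Jpre}{J_{\mathrm{pre}}}
\newcommand{\Jur}{J_{\mathrm{ur}}}
\newcommand{\Jr}{J_{\mathrm{r}}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[A direct proof of Bowen's formula]{A direct proof of Bowen's formula
for nicely expanding rational semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

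\begin{abstract}
We give a short, self-contained proof of the theorem of Jaerisch and Sumi on
the Hausdorff dimension of the pre-Julia set of a countably generated nicely
expanding rational semigroup. Below the critical exponent, the pigeonhole
principle extracts from the Poincar\'e series many inverse branches of one
disc into itself, all of the same word length and of about the same size.
This one finite family bounds the pressure from below and, under the open set
condition, also the dimension. The proof needs no transfer operators, no
conformal measures and no prior knowledge of the finitely generated case.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

A rational semigroup is a non-empty set $G$ of non-constant rational maps of
the Riemann sphere $\Chat$ which is closed under composition. Its Fatou set
$F(G)$ is the largest open set on which $G$ is a normal family, and its Julia
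set is $J(G):=\Chat\setminus F(G)$. The subject goes back to Hinkkanen and
Martin \cite{HM} and to Zhou and Ren \cite{ZR}. It has features both of the
iteration of one rational map and of conformal iterated function systems. In
these two theories, Bowen's formula expresses a Hausdorff dimension in terms of
a pressure function (\cite{Bo,Ru,MU}). For expanding rational semigroups the
formula was proved by Sumi \cite{S05} in the finitely generated case, and by
Jaerisch and Sumi \cite{JS} in the countably generated case. The purpose of
this paper is to prove the latter result by elementary means.

We recall the setting of \cite{JS}. Let $G=\langle f_i:i\in I\rangle$ be
generated by maps $f_i$ indexed by a non-empty countable set $I$, which carries
the discrete topology. Put $I^*:=\bigcup_{n\ge1}I^n$. A word $\tau\in I^n$ has
length $|\tau|:=n$ and defines the map
$f_\tau:=f_{\tau_n}\circ\dots\circ f_{\tau_1}$. For $\omega\in I^\N$, let
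$\omega|_n:=(\omega_1,\dots,\omega_n)$, and let $J_\omega$ be the set of points
in no neighbourhood of which $(f_{\omega|_n})_{n\in\N}$ is normal. With $\sigma$
denoting the shift, the skew product and its Julia set are
\[
\tilde f(\omega,z):=(\sigma\omega,f_{\omega_1}(z)),\qquad
J(\tilde f):=\overline{\bigcup_{\omega\in I^\N}\{\omega\}\times J_\omega}
\subset I^\N\times\Chat .
\]
The symbol $\|g'(z)\|$ always refers to the spherical metric.

\begin{defn}
The semigroup $G$ is \emph{nicely expanding} if the following two conditions
hold.
\begin{enumerate}
\item $J(\tilde f)\ne\emptyset$, and there are $C>0$ and $\lambda>1$ with
$\|f_{\omega|_n}'(z)\|\ge C\lambda^n$ for all $(\omega,z)\in J(\tilde f)$ and
$n\in\N$.
\item Some non-empty compact set $P_0\subset F(G)$ satisfies $g(P_0)\subset P_0$
and contains the critical values of $g$, for every $g\in G$.
\end{enumerate}
\end{defn}

\begin{defn}
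The \emph{pre-Julia set} of $G$ is $\Jpre(G):=\bigcup_{\omega\in I^\N}J_\omega$.
\end{defn}

This set does not change if arbitrary sequences in $G$ are allowed in place of
sequences of generators, because the resulting compositions form a subsequence
of some $(f_{\omega|_n})$.

For $v\ge0$ and $x\in\Chat$ there are two Poincar\'e series, one over maps and
one over words:
\[
S_v(x):=\sum_{g\in G}\ \sum_{y\in g^{-1}(x)}\|g'(y)\|^{-v},\qquad
T_v(x):=\sum_{\tau\in I^*}\ \sum_{y\in f_\tau^{-1}(x)}\|f_\tau'(y)\|^{-v}.
\]
Here $0^{-v}:=\infty$, so that multiplicities play no role. With
$\inf\emptyset:=\infty$, their critical exponents are
\begin{align*}
s(G)&:=\inf\{v\ge0:S_v(x)<\infty\text{ for some }x\in\Chat\},\\
t(I)&:=\inf\{v\ge0:T_v(x)<\infty\text{ for some }x\in\Chat\}.
\end{align*}
Let $\tilde\varphi(\omega,z):=-\log\|f_{\omega_1}'(z)\|$ on $J(\tilde f)$. The
Gurevi\v c pressure function is
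\[
\mathcal P(\beta):=\sup\big\{\mathcal P(\beta\tilde\varphi|_\Lambda,\tilde f|_\Lambda):
\emptyset\neq\Lambda\subset J(\tilde f)\text{ compact},\ \tilde f(\Lambda)=\Lambda\big\},
\qquad\beta\in\R,
\]
where $\mathcal P(\psi,R)$ is the supremum of $h_\mu(R)+\int\psi\,d\mu$ over the
$R$-invariant Borel probability measures $\mu$. Finally, the \emph{open set
condition} asks for a non-empty open set $U\subset\Chat$ whose preimages
$f_i^{-1}(U)$, $i\in I$, are pairwise disjoint and contained in $U$.

The following is the main result of \cite{JS}.

\begin{thm}[Bowen's formula for pre-Julia sets: see
Proposition~\ref{p:pressure}, Theorem~\ref{t:bowen}]\label{t:main}
Every nicely expanding rational semigroup $G=\langle f_i:i\in I\rangle$ with
$I$ countable satisfies
\[
\dim_H(\Jpre(G))\le s(G)\le t(I)=\inf\{\beta\in\R:\mathcal P(\beta)<0\}.
\]
Under the open set condition, these four numbers coincide.
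\end{thm}

\begin{rem*}
Nothing is assumed about the boundary of $U$, the degrees of the generators or
the cardinality of $J(G)$, and $t(I)$ may be infinite. The longer form of the
theorem, \cite[Theorem 6.5]{JS}, also mentions radial Julia sets and
subconformal measures. We recover these additions in Sections~\ref{s:bowen}
and~\ref{s:sub}.
\end{rem*}

Let us compare our argument with the earlier ones. In \cite{JS}, an
equidistribution theorem from \cite{S00} yields a finite primitivity property,
and from this the pressure is shown to be approximated by finitely generated
subsemigroups. The lower bound for the dimension is then taken from
\cite[Theorem B]{S05}. That theorem rests on the Ruelle--Perron--Frobenius
theorem and on a delicate estimate for the conformal measure of discs, which
has to cope with the lack of a cone condition. The upper bound uses the
subconformal measures of \cite{S98}. A version for finite graph-directed
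systems, under a separating condition, is given in \cite{AJSW}.

We replace these steps by a count. Sort the inverse branches which map a fixed
disc into itself by word length and by dyadic size. By expansion, only $O(k)$
lengths occur at size $2^{-k}$. So for $\beta<t(I)$ a single class contains far
more than $2^{k\beta}$ branches, whether or not $I$ is finite. Having equal
length, these branches code a full shift for an iterate of $\tilde f$, which
makes the pressure positive. Having equal length and comparable size, they
overlap boundedly under the open set condition, by a comparison of areas. A
fixed proportion of them then generates a Cantor set of dimension at least
$\beta$. Both upper bounds are covering arguments.

These ideas have well-known precedents. Bishop and Jones \cite{BJ} built Cantor
sets from a divergent Poincar\'e series of a Kleinian group by the pigeonhole
principle. For a single map, related results and constructions with inverse
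branches are due to Przytycki \cite{Pr}, to Bara\'nski, Karpi\'nska and Zdunik
\cite{BKZ}, and to Rempe \cite{Re}, whose aim was likewise to avoid conformal
measures. The area comparison is the classical one for self-similar sets
(\cite{Hu}), and passing to a separated subsystem with equal ratios is a
familiar device there (see e.g.\ \cite{PS}). Our contribution is to combine
them into a proof of Theorem~\ref{t:main} that uses no result from the theory
of rational semigroups.

The paper is arranged as follows. Section~\ref{s:prelim} draws one lemma from
Koebe's theorem and one from Montel's. Section~\ref{s:series} treats the
Poincar\'e series and contains the key step, Lemma~\ref{l:count}. We identify
the pressure exponent in Section~\ref{s:pressure} and the dimension in
Section~\ref{s:bowen}. Section~\ref{s:sub}, on subconformal measures, is not
needed for Theorem~\ref{t:main}.

\section{Preliminaries on expanding rational semigroups}\label{s:prelim}

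From now on $G$ is nicely expanding. In this section we fix notation for
inverse branches and show that they can reach every part of the pre-Julia set.

After conjugating by a rotation of the sphere, we may assume $\infty\in P_0$.
Then
\[
X:=\overline{\Jpre(G)}\subset J(G)
\]
is a non-empty compact subset of $\C\setminus P_0$, and
$J(\tilde f)\subset I^\N\times X$. Discs $B(x,r)$, diameters and areas will be
Euclidean. Since each $f_\tau$ is continuous and open, we have
$J_{\tau\omega}=f_\tau^{-1}(J_\omega)$ and
$f_\tau^{-1}(X)=\overline{f_\tau^{-1}(\Jpre(G))}$. Consequently $\tilde f$ maps
$J(\tilde f)$ into itself, and for all $\tau\in I^*$,
\begin{equation}\label{e:exp}
f_\tau^{-1}(X)\subset X\qquad\text{and}\qquad
\|f_\tau'\|\ge C\lambda^{|\tau|}\ \text{ on }f_\tau^{-1}(X).
\end{equation}

Fix $r>0$ such that $B(x,2r)$ misses $P_0$ for every $x\in X$, and put
$D_x:=\overline{B(x,r)}$.

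\begin{defn}
A \emph{branch at} $x\in X$ is a pair $b=(\tau,y)$ with $\tau\in I^*$ and
$f_\tau(y)=x$. Its \emph{word} is $\tau$, its \emph{length} is $|b|:=|\tau|$ and
its \emph{size} is $\rho_b:=\|f_\tau'(y)\|^{-1}$. We write $\phi_b$ for the
holomorphic inverse of $f_\tau$ on $B(x,2r)$ with $\phi_b(x)=y$.
\end{defn}

The map $\phi_b$ exists because $B(x,2r)$ contains no critical value of
$f_\tau$. It omits $\infty$ because $f_\tau(\infty)\in P_0$. The images of the
branches at $x$ with a given word $\tau$ are pairwise disjoint, and their union
is $f_\tau^{-1}(B(x,2r))$. Note that $T_v(x)=\sum_b\rho_b^v$.

\begin{lem}[Bounded distortion]\label{l:koebe}
There is $K\ge1$ such that for all $x\in X$, all branches $b$ at $x$ and all
$z,w\in D_x$,
\begin{enumerate}
\item $\rho_b\le K\lambda^{-|b|}$,
\item $K^{-1}\rho_b|z-w|\le|\phi_b(z)-\phi_b(w)|\le K\rho_b|z-w|$,
\item $K^{-1}\rho_b\le\|\phi_b'(z)\|\le K\rho_b$.
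\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is \eqref{e:exp}. By Koebe's distortion theorem
(\cite[\S1.3]{Po}), for any univalent $\phi:B(x,2r)\to\C$ and distinct
$z,w\in D_x$, the quotient $|\phi(z)-\phi(w)|/(|\phi'(x)||z-w|)$ lies between
two absolute positive constants. As $x$ and $\phi_b(x)$ belong to the bounded
set $X$, the number $|\phi_b'(x)|$ is uniformly comparable to $\rho_b$. This
gives (2). By (1) and (2), all the sets $D_x$ and $\phi_b(D_x)$ lie in one
bounded subset of $\C$. The Euclidean and spherical metrics are comparable
there, so (3) follows from (2) after enlarging $K$.
\end{proof}

We call a fixed point $p$ of $g$ \emph{attracting} if $\|g'(p)\|<1$.

\begin{lem}\label{l:montel}
Let $V$ be an open set which meets $X$.
\begin{enumerate}
\item The set $E:=\Chat\setminus\bigcup_{g\in G}g(V)$ has at most two points,
and each of them is an attracting fixed point of some element of $G$.
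\item For every $m\in\N$, the sets $f_\tau(V)$ with $|\tau|\ge m$ cover $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $G$ is not normal on $V$, Montel's theorem gives $\card(E)\le2$.
Suppose that $p\in E$ is not an attracting fixed point of any element of $G$,
and let $g\in G$. We have $g^{-1}(E)\subset E$, and $g$ is surjective. Hence $g$
permutes $E$, and $p$ is its own only preimage under $g^2$. As $p$ is not a
critical fixed point of $g^2$, it follows that $\deg(g)=1$. A M\"obius map which
exchanges two points is an involution, and \eqref{e:exp} excludes elements of
finite order. So $g(p)=p$.

In a coordinate which sends $p$ to infinity, every $g\in G$ is therefore of the
form $z\mapsto az+c$, and $|a|\le1$ because $p$ is not attracting. These maps
form a normal family on $\C$. Thus $J(G)=\{p\}$, so $p\in V$ and
$p=g(p)\in g(V)$. This contradicts $p\in E$.

(2) Given $x\in X$, choose $\tau\in I^m$ and $y\in f_\tau^{-1}(x)\subset X$. If
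$g\in G$ fixes $y$, then \eqref{e:exp} applied to the powers of $g$ shows that
$\|g'(y)\|>1$. By (1), $y\in f_\alpha(V)$ for some $\alpha\in I^*$, and so
$x\in f_{\alpha\tau}(V)$.
\end{proof}

\section{Poincar\'e Series}\label{s:series}

In this section we show that convergence at one point of the sphere spreads to
all of $X$, and that divergence produces a large finite iterated function
system.

\subsection{Convergent series}

\begin{lem}\label{l:conv}
If $S_v(p)<\infty$ for some $p\in\Chat$, then $S_v(x)<\infty$ for all $x\in X$.
The same holds for $T_v$.
\end{lem}

\begin{proof}
In both cases $S_v(p)<\infty$, since $S_v\le T_v$. So $p$ is not an attracting
fixed point of any $g\in G$, for otherwise the powers of $g$ would contribute
infinitely many terms $\ge1$. By Lemma~\ref{l:montel}(1) there are
$h=f_\alpha\in G$ and $z\in D_x$ with $h(z)=p$. Moreover $h'(z)\neq0$, again
because $S_v(p)<\infty$.

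For a branch $b=(\tau,y)$ at $x$, the point $\phi_b(z)$ is a preimage of $p$
under $h\circ f_\tau=f_{\tau\alpha}$. The corresponding term of the series at
$p$ is
\[
\|h'(z)\|^{-v}\|\phi_b'(z)\|^v\ge(K\|h'(z)\|)^{-v}\rho_b^v .
\]
It remains to see that no term is used twice. For $T_v$, the pair
$(\tau\alpha,\phi_b(z))$ determines $b$. For $S_v$, the pair
$(h\circ f_\tau,\phi_b(z))$ determines the map $f_\tau$ near $\phi_b(z)$, since
$h$ is injective near $z$. Hence it determines $f_\tau$ everywhere, and then
also $\phi_b$ and $y$. Each series at $x$ is therefore at most
$(K\|h'(z)\|)^v$ times the same series at $p$.
\end{proof}

\subsection{Divergent series}

\begin{defn}
A branch $b=(\tau,y)$ at $x\in X$ is \emph{returning} if $|y-x|<r/2$ and
$\rho_b\le1/(2K)$.
\end{defn}

By Lemma~\ref{l:koebe}, a returning branch maps $D_x$ into itself, with
Lipschitz constant at most $1/2$ and with $\|\phi_b'\|\le1/2$.

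\begin{lem}[Counting lemma]\label{l:count}
Let $x\in X$, let $\beta<t(I)$ be a real number and let $L>0$. Then there are
$n\in\N$, $\rho>0$ and a finite set $A$ of returning branches at $x$ such that
\[
\card(A)\ge L\rho^{-\beta},\qquad\text{and}\qquad
|b|=n,\quad\rho/2<\rho_b\le\rho\quad\text{for all }b\in A .
\]
\end{lem}

\begin{proof}
Take $v:=0$ if $\beta<0$, and any $v\in(\beta,t(I))$ otherwise. Then $v>\beta$,
$v\ge0$ and $T_v(x)=\infty$. We first show that
\begin{equation}\label{e:div}
\sum_{b\text{ returning}}\rho_b^v=\infty .
\end{equation}
Let $V:=B(x,r/2)$ and choose $m$ with $K\lambda^{-m}\le1/(2K)$. By
Lemma~\ref{l:montel}(2) and compactness, there is a finite set $W$ of words of
length at least $m$ such that the open sets $f_\alpha(V)$, $\alpha\in W$, cover
$X$. For each branch $b=(\tau,y)$ at $x$, we have $y\in X$, so we can pick
$\alpha\in W$ and $w\in V$ with $f_\alpha(w)=y$. The branch $(\alpha\tau,w)$ is
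returning. Its size is at least
$\rho_b/\max_{\alpha\in W}\sup_{\Chat}\|f_\alpha'\|$, and it arises from at most
$\card(W)$ branches $b$. This proves \eqref{e:div}.

For $n,k\in\N$, let $A_{n,k}$ be the set of returning branches of length $n$
with $2^{-k-1}<\rho_b\le2^{-k}$. Every returning branch lies in one of these
sets. By Lemma~\ref{l:koebe}(1), there is a constant $c$ such that $A_{n,k}$ is
empty for $n>ck$. If we had $\card(A_{n,k})\le L2^{k\beta}$ for all $n$ and $k$,
then the sum in \eqref{e:div} would be at most
\[
\sum_{k\ge1}ck\,L\,2^{-k(v-\beta)}<\infty .
\]
So some $A_{n,k}$ has more than $L2^{k\beta}$ elements, possibly infinitely
many. Put $\rho:=2^{-k}$ and let $A$ be a sufficiently large finite subset of
$A_{n,k}$.
\end{proof}

Any non-empty finite set $A$ of returning branches at $x$ is an iterated
function system on $D_x$. For $a=(a_j)\in A^\N$, put
\[
\zeta(a):=\lim_{j\to\infty}\phi_{a_1}\circ\dots\circ\phi_{a_j}(x),
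\]
and let $\omega(a)\in I^\N$ be the concatenation of the words of
$a_1,a_2,\dots$. Both depend continuously on $a$, and
$\zeta(a)=\phi_{a_1}(\zeta(\sigma a))$. If $\tau$ is the concatenation of the
first $j$ words, then $\|f_\tau'(\zeta(a))\|\ge2^j$. A normal family has locally
bounded spherical derivatives, so
\begin{equation}\label{e:code}
\zeta(a)\in J_{\omega(a)}\qquad\text{for all }a\in A^\N .
\end{equation}

\section{Topological Pressure}\label{s:pressure}

In this section we determine the sign of $\mathcal P$ on either side of $t(I)$.
We use two textbook facts (\cite[Chapter 9]{Wa}). Let $R$ be a continuous
self-map of a compact metric space, let $\psi$ be a continuous function on it,
and put $\psi_n:=\sum_{k<n}\psi\circ R^k$. Then
$\mathcal P(\psi_n,R^n)=n\mathcal P(\psi,R)$, and by the variational principle,
\[
\mathcal P(\psi,R)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n
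\log\sup_Z\sum_{q\in Z}e^{\psi_n(q)} .
\]
Here $Z$ runs over the $(n,\varepsilon)$-separated sets, that is, the sets in
which any two distinct points have $R^k$-images more than $\varepsilon$ apart
for some $0\le k<n$.

\begin{prop}\label{p:pressure}
We have $\mathcal P(\beta)>0$ for $\beta<t(I)$, and $\mathcal P(\beta)<0$ for
$\beta>t(I)$. In particular, $t(I)=\inf\{\beta\in\R:\mathcal P(\beta)<0\}$.
\end{prop}

\begin{proof}
Let $\beta<t(I)$. Fix $x\in X$ and $L>(2K)^{|\beta|}$, and take $n,\rho,A$ from
Lemma~\ref{l:count}. By \eqref{e:code}, $\Pi(a):=(\omega(a),\zeta(a))$ defines a
continuous map $A^\N\to J(\tilde f)$ with $\tilde f^n\circ\Pi=\Pi\circ\sigma$.
Distinct branches with the same word have disjoint images, so $\Pi(a)$
determines $a_1$, and inductively all of $a$. Thus $\Pi$ conjugates the full
shift on $A^\N$ to the restriction of $\tilde f^n$ to $\Lambda_0:=\Pi(A^\N)$.
The set $\Lambda:=\bigcup_{k<n}\tilde f^k(\Lambda_0)$ is a compact subset of
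$J(\tilde f)$ with $\tilde f(\Lambda)=\Lambda$.

The uniform Bernoulli measure gives an $\tilde f^n$-invariant measure on
$\Lambda_0$ of entropy $\log\card(A)$. By Lemma~\ref{l:koebe}(3), we have
$|\tilde\varphi_n-\log\rho|\le\log(2K)$ on $\Lambda_0$. Therefore
\[
n\mathcal P(\beta)\ge\mathcal P(\beta\tilde\varphi_n|_\Lambda,\tilde f^n|_\Lambda)
\ge\log\card(A)+\beta\log\rho-|\beta|\log(2K)\ge\log L-|\beta|\log(2K)>0 .
\]

Now let $\beta>t(I)$. By Lemma~\ref{l:conv}, there is $v\in[0,\beta)$ with
$T_v(x)<\infty$ for all $x\in X$. Let $\Lambda\subset J(\tilde f)$ be compact
with $\tilde f(\Lambda)=\Lambda$. We measure distances in $\Lambda$ by
$\max\{2^{-\inf\{k:\omega_k\ne\omega_k'\}},|z-z'|\}$. Given $\varepsilon>0$,
choose $m\in\N$ and $\eta\in(0,r)$ with $2^{-m}\le\varepsilon$ and
$2K^2\eta\le\varepsilon$. Cover $\Lambda$ by finitely many cells
\[
\{\omega:\omega|_m=\alpha_j\}\times B(x_j,\eta),\qquad
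\alpha_j\in I^m,\quad x_j\in X,\quad 1\le j\le l .
\]
Let $n\in\N$. Give each $(\omega,z)\in\Lambda$ a label $(j,b)$, where the $j$th
cell contains $\tilde f^n(\omega,z)$, and $b$ is the branch at $x_j$ with word
$\omega|_n$ for which $z\in\phi_b(B(x_j,\eta))$.

Two points with the same label share their first $n+m$ symbols. Moreover, for
$0\le k<n$ the map $f_{\omega|_k}\circ\phi_b$ is again the map of a branch at
$x_j$, so it is $K^2$-Lipschitz on $D_{x_j}$. Hence the orbits of the two points
stay within distance $\varepsilon$ at the times $0,\dots,n-1$. The points of an
$(n,\varepsilon)$-separated set $Z$ thus have distinct labels. By
Lemma~\ref{l:koebe}, a point $q$ with label $(j,b)$ satisfies
\[
e^{\beta\tilde\varphi_n(q)}\le(K\rho_b)^\beta\le
K^{2\beta}\lambda^{-n(\beta-v)}\rho_b^v .
\]
Summing, we get
$\sum_{q\in Z}e^{\beta\tilde\varphi_n(q)}\le
K^{2\beta}\lambda^{-n(\beta-v)}\sum_{j\le l}T_v(x_j)$. The last sum is finite
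and independent of $n$. As $\varepsilon$ and $\Lambda$ were arbitrary,
$\mathcal P(\beta)\le-(\beta-v)\log\lambda<0$.
\end{proof}

\section{Bowen's Formula for Pre-Julia sets}\label{s:bowen}

In this section we complete the proof of Theorem~\ref{t:main}. We begin with
the standard estimate for a Cantor set.

\begin{lem}\label{l:cantor}
Let $A$ consist of $N\ge2$ returning branches at $x$ whose images
$\phi_b(D_x)$ are pairwise disjoint. If $\theta\in(0,1)$ satisfies
$\rho_b\ge K\theta$ for all $b\in A$, then
$\dim_H(\zeta(A^\N))\ge\delta:=\log N/\log(1/\theta)$.
\end{lem}

\begin{proof}
Let $\gamma>0$ be the least distance between two of the images, and let $\mu$
be the image under $\zeta$ of the uniform Bernoulli measure. If $a$ and $a'$
first differ at place $j$, then $|\zeta(a)-\zeta(a')|\ge\gamma\theta^{j-1}$ by
Lemma~\ref{l:koebe}(2). So if $Q$ is a set with
$\gamma\theta^j\le\diam(Q)<\gamma\theta^{j-1}$, then all $a\in\zeta^{-1}(Q)$
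agree in their first $j$ places, and
\[
\mu(Q)\le N^{-j}=\theta^{j\delta}\le(\diam(Q)/\gamma)^\delta .
\]
Single points have measure zero. Hence every cover of $\zeta(A^\N)$ by sets
$Q_i$ of diameter less than $\gamma$ satisfies
$\sum_i\diam(Q_i)^\delta\ge\gamma^\delta$.
\end{proof}

Following \cite{JS}, let $\Jur(G)$ be the union of the pre-Julia sets of the
finitely generated subsemigroups of $G$. Let $\Jr(G)$ be the union of the
non-normality sets of $(g_n\circ\dots\circ g_1)_n$, over all sequences $(g_n)$
in $G$ in which some element occurs infinitely often. Clearly
$\Jur(G)\subset\Jr(G)\subset\Jpre(G)$. The sequences $\omega(a)$ in
\eqref{e:code} involve only finitely many letters, so
$\zeta(A^\N)\subset\Jur(G)$.

\begin{thm}\label{t:bowen}
Let $G=\langle f_i:i\in I\rangle$ be nicely expanding, with $I$ countable.
\begin{enumerate}
\item We have $\dim_H(\Jpre(G))\le s(G)\le t(I)$.
\item Under the open set condition,
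\[
\dim_H(\Jur(G))=\dim_H(\Jr(G))=\dim_H(\Jpre(G))=s(G)=t(I).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The second inequality holds because $S_v\le T_v$. For the first, suppose
that $S_v(p)<\infty$ for some $p\in\Chat$. Choose a finite set $Y\subset X$ such
that the discs $D_x$, $x\in Y$, cover $X$. Let $\mathcal Q$ be the collection of
all sets $\phi_b(D_x)$, where $x\in Y$ and $b=(\tau,y)$ is a branch at $x$. Since
$\phi_b$ and $\rho_b$ depend only on the pair $(f_\tau,y)$,
Lemmas~\ref{l:koebe} and~\ref{l:conv} give
\[
\sum_{Q\in\mathcal Q}\diam(Q)^v\le(2rK)^v\sum_{x\in Y}S_v(x)<\infty .
\]
If $z\in J_\omega$, then $f_{\omega|_n}(z)\in X$ for every $n$, so $z$ lies in a
member of $\mathcal Q$ of diameter at most $2rK^2\lambda^{-n}$. Thus for every
$\varepsilon>0$, the members of $\mathcal Q$ of diameter less than $\varepsilon$
cover $\Jpre(G)$. Hence $\Jpre(G)$ has finite $v$-dimensional Hausdorff measure,
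and $\dim_H(\Jpre(G))\le v$.

(2) By (1), it suffices to show that $\dim_H(\Jur(G))\ge\beta$ whenever
$0<\beta<t(I)$. Let $U$ be as in the open set condition and fix $x\in X$. By
Lemma~\ref{l:montel}(1), $g(B(x,r))$ meets $U$ for some $g\in G$. Since
$g^{-1}(U)\subset U$, there is an open disc $\Delta\subset U\cap D_x$. Put
\[
M:=\frac{64\pi r^2K^4}{\area(\Delta)},\qquad L:=M(2K)^\beta .
\]
Take $n,\rho,A$ from Lemma~\ref{l:count}, and set $\theta:=\rho/(2K)<1$.

The sets $\phi_b(\Delta)$, $b\in A$, are pairwise disjoint. For branches with
the same word we know this already. For different words it holds because, by
the open set condition and induction on $n$, the sets $f_\tau^{-1}(U)$,
$\tau\in I^n$, are pairwise disjoint subsets of $U$.

By Lemma~\ref{l:koebe}(2), each $\phi_b(\Delta)$ has area at least
$\theta^2\area(\Delta)$, and each $\phi_b(D_x)$ has diameter at most $2rK\rho$.
All the images $\phi_{b'}(D_x)$, $b'\in A$, which meet a given $\phi_b(D_x)$ lie
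in one closed disc of radius $4rK\rho$. Their number, counting $b'=b$, is
therefore at most
\[
\frac{\pi(4rK\rho)^2}{\theta^2\area(\Delta)}=M .
\]
Let $A'\subset A$ be a maximal subset whose images $\phi_b(D_x)$ are pairwise
disjoint. Then
\[
\card(A')\ge\card(A)/M\ge(2K/\rho)^\beta=\theta^{-\beta}>1 .
\]
Lemma~\ref{l:cantor} applied to $A'$ gives $\dim_H(\Jur(G))\ge\beta$.
\end{proof}

Proposition~\ref{p:pressure} and Theorem~\ref{t:bowen} together prove
Theorem~\ref{t:main}.

\section{Remarks on Subconformal Measures}\label{s:sub}

In this section we derive the remaining assertions of \cite[Theorem 6.5]{JS}.
For $v>0$, a Borel probability measure $\mu$ on $\Chat$ is
\emph{$v$-subconformal} if $\mu(g(Q))\le\int_Q\|g'\|^v\,d\mu$ for all $g\in G$
and all Borel sets $Q$. Let $u(G)$ be the infimum of the $v>0$ for which such a
measure exists. Normalised spherical area shows that $u(G)\le2$.

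\begin{rem*}
The definition in \cite{JS} also admits $v=0$, but this value has to be
excluded. For $G=\langle2z,2z-1\rangle$, the point mass at $\infty$ is
$0$-subconformal, while $\Jpre(G)=[0,1]$.
\end{rem*}

Section~\ref{s:prelim}, formula \eqref{e:code} and Lemma~\ref{l:cantor} do not
use that $I$ is countable. In the next statement $I$ may therefore be any
topological space, as in \cite{JS}. The density estimate in its proof is that
of \cite{S98,JS}, and the atomic measure is of the usual Patterson--Sullivan
type.

\begin{prop}
If $G$ is nicely expanding, then $\Jpre(G)$ has finite $u(G)$-dimensional outer
Hausdorff measure. If $I$ is countable, then $u(G)\le s(G)$. In particular,
$u(G)$ equals the numbers in Theorem~\ref{t:bowen}(2) under the open set
condition.
\end{prop}

\begin{proof}
Let $v>0$, and let $\mu$ be a Borel probability measure with
\begin{equation}\label{e:sub}
\mu(g(O))\le\mu(\overline O)\sup_O\|g'\|^v\qquad
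\text{for all }g\in G\text{ and all open }O\neq\emptyset .
\end{equation}
We claim that $\Jpre(G)$ has finite $v$-dimensional outer Hausdorff measure.
Shrinking $O$ to an attracting fixed point of $g$ shows that $\mu$ has no atom
there. If $\mu(\overline V)=0$ for an open set $V$ meeting $X$, then $\mu$
vanishes on all the open sets $g(V)$, which is impossible by
Lemma~\ref{l:montel}(1). So $X$ lies in the support of $\mu$, and
$c:=\inf_{x\in X}\mu(B(x,r))>0$ by compactness. For $z\in J_\omega$ and $n\in\N$,
let $b:=(\omega|_n,z)$, a branch at $x:=f_{\omega|_n}(z)$. Applying
\eqref{e:sub} to $O=\phi_b(B(x,r))$, we get
\[
\mu\big(\overline{B(z,Kr\rho_b)}\big)\ge c\,(\rho_b/K)^v .
\]
Since $\rho_b\to0$ as $n\to\infty$, the claim follows from the $5r$-covering
theorem (\cite[Theorem 2.1]{Ma}): among these discs with radii below a given
$\varepsilon$, there is a disjoint family whose five-fold enlargements cover
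$\Jpre(G)$.

Every $v$-subconformal measure satisfies \eqref{e:sub}. By the portmanteau
theorem, \eqref{e:sub} passes to weak limits when the exponents converge to a
positive number. This proves the first assertion if $u(G)>0$. If $u(G)=0$, the
claim gives $\dim_H(\Jpre(G))=0$, and we must show that $X$ is finite.
Otherwise some $B(x,r/2)$ with $x\in X$ contains two distinct points
$p_1,p_2\in X$. By Lemma~\ref{l:montel}(2), there are arbitrarily long branches
$(\tau_j,y_j)$ at $x$ with $y_j$ arbitrarily close to $p_j$, for $j=1,2$. By
Lemma~\ref{l:koebe}, we can choose these two branches to be returning and to
have disjoint images. Then Lemma~\ref{l:cantor} gives $\dim_H(\Jpre(G))>0$, a
contradiction.

Finally, let $I$ be countable and $S_v(p)<\infty$. Then $v>0$, as $G$ is
infinite by \eqref{e:exp}. Give each point $y$ the mass
$\nu(y):=\sum_{g\in G:\,g(y)=p}\|g'(y)\|^{-v}$, so that the total mass is
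$S_v(p)$. For $h\in G$, the map $g\mapsto g\circ h$ is injective, and the chain
rule gives $\nu(h(y))\le\|h'(y)\|^v\nu(y)$ for all $y$. Summing over $y\in Q$
shows that the atomic measure $\nu/S_v(p)$ is $v$-subconformal. Hence
$u(G)\le s(G)$.
\end{proof}

\end{document}
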